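\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Density of power-free values: an elementary proof]
{Density of power-free values of polynomials: a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Lapkova and Xiao that a square-free integer polynomial of degree $d \geq 3$, in any number of variables, has the predicted density of $(d-1)$-free values. The Ekedahl sieve is replaced by a count with one resultant, and the Lang--Weil bound by an application of B\'ezout's theorem.
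\end{abstract}


\maketitle

\section{Introduction}

Let $F \in \bZ[x_1,\dots,x_n]$ have degree $d$. We call $F$ \emph{square-free} if no square of a non-constant polynomial divides it, and we call an integer \emph{$k$-free} if no $k$-th power of a prime divides it. Lapkova and Xiao \cite{LX2} showed that for $d \geq 3$ the proportion of $\Bx \in \bZ^n$ with $F(\Bx)$ a $(d-1)$-free integer is the product of the local densities. The purpose of this paper is to give a simpler proof of their result, which is Theorem \ref{MT} below.

For one variable, the density of $k$-free values was found by Ricci \cite{Ric} when $k \geq d$. Erd\H{o}s \cite{Erd} obtained infinitely many $(d-1)$-free values, Hooley \cite{Hoo67} proved the asymptotic formula, and Reuss \cite{Reu} later saved a power in its error term. The constants in these results depend on the polynomial, so one cannot pass to several variables just by freezing all but one of them.

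Polynomials in two variables were studied by Hooley \cite{Hoo09a, Hoo09b}. For arbitrary $n$, Poonen \cite{Poo} treated square-free values under the $abc$-conjecture, with a weaker notion of density. Lapkova and Xiao first proved Theorem \ref{MT} for $d \geq 5$ by the determinant method \cite{LX1}. In \cite{LX2} they reached all $d \geq 3$ by combining a sieve of Hooley with the Ekedahl sieve and the Lang--Weil bound. We know of no other proof in this generality.

With $|\Bx| = \max_i |x_i|$, write
\[N_F(B) = \#\{\Bx \in \bZ^n : |\Bx| \leq B,\ F(\Bx) \text{ is } (d-1)\text{-free}\},\]
and let $\rho_F(m)$ be the number of zeros of $F$ in $(\bZ/m\bZ)^n$.

\begin{theorem}[Lapkova--Xiao] \label{MT}
Let $n \geq 1$ and $d \geq 3$. Suppose that $F \in \bZ[x_1,\dots,x_n]$ is square-free of degree $d$, and that there is no prime $p$ for which $p^{d-1}$ divides every value of $F$ on $\bZ^n$. Then, as $B \to \infty$,
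\[N_F(B) = C_F (2B)^n + o_F(B^n), \qquad
C_F = \prod_p \left(1 - \frac{\rho_F(p^{d-1})}{p^{n(d-1)}}\right) > 0.\]
\end{theorem}

The main term is printed as $C_F B^n$ in \cite{LX2}. That is the normalization for the box $[1,B]^n$, to which our proof applies without change.

We keep Hooley's plan, as \cite{LX2} does. If $F(\Bx) = uq^{d-1}$ with $q$ a large prime, one fixes $u$ and sifts using the fact that $F(\Bx)/u$ is a perfect power; the use of a large sieve here also goes back to Hooley \cite[Chapter 4]{Hoo76}. Two observations simplify the execution.

The first is that sharp point counts over finite fields are unnecessary. It is enough to know that a plane curve of degree $d$ containing no line has at most about $dp/2$ points over $\bF_p$. This bound of St\"ohr and Voloch \cite{SV} has a half-page proof, which we include. Using it costs a factor $(\log B)^{d/2-1}$ in the sum over $u$, but the large sieve gains almost $(\log B)^{(d-1)/2}$.

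The second is that, along a suitable progression of difference $u$, the polynomial $F/u$ has degree $1$ or $d$ modulo \emph{every} large prime. The sifting primes therefore need not avoid $u$. This removes the auxiliary modulus of \cite[\S4]{LX2}, the divisor sums attached to it, and the final summation taken there from Hooley's work.

Besides textbook algebra, we quote only the large sieve, Chebyshev-type bounds for primes (also in a fixed progression), and Mertens' theorem for a number field. The last of these is not cited in \cite{LX2}, but some averaging over primes is needed there too. The pointwise bound $\rho_F(u) \ll u^{n-1}\sum_{s \mid u} s^{-1/4}$, used in \S4 of the arXiv version, fails for $F = x^3-2$ when $u$ is a product of many completely split primes.

In \S\ref{Prelim} we set up the simple sieve and extract the main term, and in \S\ref{Middle} we dispose of the middle range of primes. The St\"ohr--Voloch bound is proved and applied twice in \S\ref{Curves}. The large primes are treated in \S\ref{Large}.

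\section{Preliminaries} \label{Prelim}

From now on $k = d-1$, and $p,q$ denote primes. Implied constants may depend on $F$; any further dependence is indicated.

Choose integers $m_1,\dots,m_{n-1}$ such that the degree $d$ part of $F$ takes a value $a \neq 0$ at $(1,m_1,\dots,m_{n-1})$. We use the coordinates $x = x_1$ and $y_i = x_{i+1} - m_i x_1$ on $\bZ^n$, and write $F(x,\By)$ for $F$ in these coordinates; the vector $\By$ is empty if $n=1$. Then
\[F(x,\By) = ax^d + (\text{terms of lower degree in } x).\]
The function $\rho_F$ is unchanged, and $|\Bx| \leq B$ implies $|x| \leq B$ and $|\By| \ll B$. Let $R(\By)$ be the resultant of $F$ and $\partial F/\partial x$ with respect to $x$. It is a non-zero integer polynomial, because $F$ is square-free.

Fix a number $\xi_1$ exceeding $d$, $|a|$ and the absolute values of the coefficients of $R$. For $p > \xi_1$ and $\By \in \bZ^{n-1}$, the polynomial $F(x,\By)$ has at most $d$ roots modulo $p$. If $p \nmid R(\By)$ these roots are simple, so there are also at most $d$ roots modulo $p^2$. We take $B$ large in terms of $F$ and $\xi_1$, and set
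\[\delta = \frac{1}{6k}, \qquad \xi_2 = B(\log B)^{1-\delta}.\]

Among the integer points with $|\Bx| \leq B$, let $N_1(B)$ count those with $p^k \nmid F(\Bx)$ for all $p \leq \xi_1$. Let $N_2(B)$ count those for which some prime $p > \xi_1$ satisfies
\begin{itemize}
\item[(a)] $p \mid F(\Bx)$ and $p \mid R(\By)$, or
\item[(b)] $p^2 \mid F(\Bx)$ and $p \leq \xi_2$.
\end{itemize}
Finally, let $N_3(B)$ count the points that contribute to $N_1(B)$ but to neither $N_2(B)$ nor $N_F(B)$. By construction,
\begin{equation} \label{simple}
N_1(B) - N_2(B) - N_3(B) \leq N_F(B) \leq N_1(B).
\end{equation}
Since $\xi_1$ is fixed, the Chinese Remainder Theorem gives
\[N_1(B) = (2B)^n \prod_{p \leq \xi_1} \left(1 - \frac{\rho_F(p^k)}{p^{nk}}\right) + O_{\xi_1}(B^{n-1}).\]
We shall prove the three estimates
\begin{align}
\rho_F(p^k)\,p^{-nk} &\ll p^{-2} \qquad (p > \xi_1), \label{local} \\
N_2(B) &\ll B^n\left(\xi_1^{-1} + (\log B)^{-\delta}\right), \label{N2} \\
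N_3(B) &\ll_{\xi_1} B^n (\log B)^{-1/4}. \label{N3}
\end{align}
They imply Theorem \ref{MT}. Indeed, the product $C_F$ converges absolutely by \eqref{local}, and its factors are positive by hypothesis. The asymptotic formula follows on dividing \eqref{simple} by $(2B)^n$ and letting first $B \to \infty$ and then $\xi_1 \to \infty$.

\section{The resultant and the bound for $N_2(B)$} \label{Middle}

The following direct count uses the same idea as the proof of Ekedahl's sieve \cite{Eke}; compare \cite{Poo}. Recall that a non-zero polynomial of degree $e$ in $m$ variables over a field has at most $e(\#A)^{m-1}$ zeros with coordinates in a given finite set $A$. Hence $R$ vanishes at $O(B^{n-2})$ of the vectors $|\By| \ll B$, and for $p > \xi_1$ it is divisible by $p$ at $O(B^{n-2}(B/p+1))$ of them.

Fix $p > \xi_1$. If $p \mid R(\By)$, there are $O(B/p+1)$ values $|x| \leq B$ with $p \mid F(x,\By)$. If $p \nmid R(\By)$, there are $O(B/p^2+1)$ values with $p^2 \mid F(x,\By)$. So the number of points $|\Bx| \leq B$ satisfying either (a) or $p^2 \mid F(\Bx)$ is
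\begin{equation} \label{onep}
\ll B^{n-2}\left(\frac{B}{p}+1\right)^2 + B^{n-1}\left(\frac{B}{p^2}+1\right) \ll \frac{B^n}{p^2} + B^{n-1}.
\end{equation}
As $k \geq 2$, dividing by $B^n$ and letting $B \to \infty$ gives \eqref{local}.

Since $\pi(\xi_2) \ll B(\log B)^{-\delta}$, the sum of \eqref{onep} over $\xi_1 < p \leq \xi_2$ is within the bound \eqref{N2}. It remains to consider (a) with $p > \xi_2$. There are $O(B^{n-1})$ points with $R(\By) = 0$. For any other $\By$, the integer $R(\By)$ has size $B^{O(1)}$ and so has $O(1)$ prime factors $p > \xi_2$. Each of them allows $O(1)$ values of $x$. This gives $O(B^{n-1})$ further points, and \eqref{N2} follows.

\section{The St\"ohr--Voloch bound and two applications} \label{Curves}

The next lemma is a form of \cite[Theorem 0.1]{SV} for prime fields, and the argument is essentially that of St\"ohr and Voloch. Counting points by means of an auxiliary polynomial with multiple zeros is an idea of Stepanov \cite{Ste}.

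\begin{lemma} \label{SV}
Let $p > d$, and let $f \in \ol{\bF}_p[X,Y]$ be a non-zero polynomial of degree at most $d$ with no linear factor. Then $f$ has at most $d(p+d-1)/2$ zeros in $\bF_p^2$.
\end{lemma}

\begin{proof}
By summing over the factors of $f$, it suffices to prove the bound $e(p+e-1)/2$ when $f$ is irreducible of degree $e$, with $2 \leq e \leq d$. Consider
\[h = f + (X^p - X)f_X + (Y^p - Y)f_Y,\]
where subscripts denote partial derivatives. At each zero of $f$ in $\bF_p^2$ we have $h = h_X = h_Y = 0$, so $f$ and $h$ meet there with multiplicity at least $2$. Since $\deg h \leq p+e-1$, B\'ezout's theorem gives the bound unless $f \mid h$.

Suppose that $f \mid h$. Take a smooth point $(X_0,Y_0)$ of the curve $f=0$ over $\ol{\bF}_p$. By symmetry we may assume that $f_X \neq 0$ there, and solve $f=0$ by a power series $X = \phi(Y)$ in $Y - Y_0$ with constant term $X_0$. On this branch $f_Y = -\phi' f_X$, so the equation $h = 0$ reads
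\[\phi^p - \phi = (Y^p - Y)\phi'.\]
Differentiating gives $(Y^p-Y)\phi'' = 0$, so $\phi'' = 0$. Thus $\phi$ is congruent modulo $(Y-Y_0)^p$ to a polynomial $L(Y)$ of degree at most $1$. Now $f(L(Y),Y)$ has degree less than $p$ and is divisible by $(Y-Y_0)^p$, so it is zero. Hence $X - L(Y)$ divides $f$, a contradiction.
\end{proof}

For the first application we need Linnik's large sieve (see \cite[\S7.4]{IK}). It states that if a set of integers in $[-T,T]$ omits at least $p/5$ residue classes modulo $p$ for each of $M \geq 1$ primes $p \leq T^{1/2}$, then the set has $O(T/M)$ elements, with an absolute constant.

\begin{lemma} \label{powers}
Suppose that, for every $p > \xi_1$, the reduction of $g \in \bZ[t]$ modulo $p$ has degree $1$ or $d$. Then for $T \geq 2$ there are $O(T^{1/2}\log T)$ integers $|t| \leq T$ such that $g(t)$ is the $k$-th power of an integer. The implied constant depends only on $d$ and $\xi_1$.
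\end{lemma}

\begin{proof}
Let $p > \xi_1$ with $p \equiv 1 \pmod k$. The curve $Y^k = g(X)$ contains no line over $\ol{\bF}_p$. Indeed, it contains no vertical line, and an identity $g = (\alpha X + \beta)^k$ is impossible because $1 < k < d$. Each $t \in \bF_p$ for which $g(t)$ is a non-zero $k$-th power gives $k$ points on this curve. By Lemma \ref{SV}, the number of $t \in \bF_p$ for which $g(t)$ is a $k$-th power is therefore at most
\[d + \frac{d(p+d-1)}{2k} \leq \frac{3p}{4} + O_d(1).\]
This is less than $4p/5$ once $p$ is large in terms of $d$. We may assume that $T$ is large in terms of $d$ and $\xi_1$, and then the large sieve applies with $M \gg_d T^{1/2}/\log T$.
\end{proof}

The second application concerns the multiplicative function
\[\gamma(u) = \mu^2(u)\rho_F(u)/u^{n-1}.\]
Here we use Mertens' theorem for a number field $K$, namely that the sum of $1/N\mathfrak{p}$ over the prime ideals of norm at most $V$ is $\log\log V + O_K(1)$ for $V \geq 2$; see \cite[Lemma 2.4]{Ros}. This result does not require the prime ideal theorem.

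\begin{lemma} \label{mean}
If $F$ is irreducible over $\bQ$, then for $V \geq 2$ we have
\[\sum_{u \leq V} \gamma(u) \ll V(\log V)^{d/2-1}.\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation} \label{primesum}
\sum_{p \leq V} \frac{\gamma(p)}{p} \leq \frac{d}{2}\log\log V + O(1).
\end{equation}
In doing so we may ignore finitely many primes. Choose $\By_0 \in \bZ^{n-1}$ with $R(\By_0) \neq 0$, and solve $F(x,\By) = 0$ by a power series $x = \theta(\By)$ in $\By - \By_0$ with algebraic coefficients.

\emph{Case 1: $\partial^2\theta/\partial y_i^2 = 0$ for every $i$.} This includes $n=1$. Here $\theta$ is a polynomial. Let $K$ be the number field generated by its coefficients. Since $F$ is irreducible, we have $F = a\prod_\sigma (x - \theta^\sigma(\By))$, where $\sigma$ runs over the embeddings of $K$. If $\By \in \bZ^{n-1}$ and $p \nmid R(\By)$, the numbers $\theta^\sigma(\By)$ are distinct, so $F(x,\By)/a$ is the minimal polynomial of a generator of $K$. By the Dedekind--Kummer theorem, its number of roots modulo $p$ is the number $\nu(p)$ of prime ideals of $K$ of norm $p$. Only $O(p^{n-2})$ classes $\By$ modulo $p$ have $p \mid R(\By)$. Hence $\gamma(p) \leq \nu(p) + O(1/p)$, and Mertens' theorem gives \eqref{primesum}, even with $1$ in place of $d/2$.

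\emph{Case 2: $\partial^2\theta/\partial y_i^2 \neq 0$ for some $i$, say $i=1$.} Write $\By = (y_1,\Bw)$. All roots of $F$ are conjugate to $\theta$ over $\bQ(\By)$, and conjugation commutes with $\partial/\partial y_1$. So no root has the form $\alpha y_1 + \beta$ with $\alpha,\beta$ algebraic over $\bQ(\Bw)$. In other words, the coefficients of $F(\alpha Y + \beta, Y, \Bw)$, as a polynomial in $Y$, have no common zero $(\alpha,\beta)$ over $\ol{\bQ(\Bw)}$. By the Nullstellensatz, after clearing denominators, the ideal they generate in $\bZ[\alpha,\beta,\Bw]$ contains a non-zero $S \in \bZ[\Bw]$.

Let $p$ be large and $\Bw \in \bF_p^{n-2}$. If $S(\Bw) \neq 0$, the curve $F(X,Y,\Bw) = 0$ over $\ol{\bF}_p$ contains no line $X = \alpha Y + \beta$. It contains no line $Y = \beta$ either, since $p \nmid a$. By Lemma \ref{SV} it has at most $dp/2 + O(1)$ points in $\bF_p^2$. Each of the $O(p^{n-3})$ remaining $\Bw$ gives at most $dp$ points. Thus $\gamma(p) \leq d/2 + O(1/p)$, and \eqref{primesum} holds again.

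We finish with a standard argument (compare \cite[Theorem 01]{HT}). For square-free $u \leq V$ we have $\log V \leq V/u + \sum_{p \mid u}\log p$. Since $\gamma(p) \ll 1$, Chebyshev's bound and \eqref{primesum} give
\begin{align*}
\log V \sum_{u \leq V}\gamma(u)
&\leq V\sum_{u \leq V}\frac{\gamma(u)}{u} + \sum_{v \leq V}\gamma(v)\sum_{p \leq V/v}\gamma(p)\log p \\
&\ll V\sum_{v \leq V}\frac{\gamma(v)}{v}
\leq V\prod_{p \leq V}\left(1 + \frac{\gamma(p)}{p}\right) \ll V(\log V)^{d/2}. \qedhere
\end{align*}
\end{proof}

\section{Bounding $N_3(B)$: the end of the proof of Theorem \ref{MT}} \label{Large}

Only \eqref{N3} is left. Let $\Bx$ be counted by $N_3(B)$. Then $F(\Bx) \neq 0$, because $2^k \nmid F(\Bx)$. Since $F(\Bx)$ is not $k$-free and (b) fails, we have $q^k \mid F(\Bx)$ for some prime $q > \xi_2$. Since (a) fails, $x$ is a simple root of $F(\,\cdot\,,\By)$ modulo every prime $p > \xi_1$ that divides $F(\Bx)$.

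Suppose that $F = F_1F_2$ with non-constant integer polynomials $F_1,F_2$. As the root $x$ is simple modulo $q$, only one of the values $F_i(\Bx)$ is divisible by $q$. For that factor we get $\xi_2^k < q^k \leq |F_i(\Bx)| \ll B^k$, which is false for large $B$. So $N_3(B) = 0$ in this case, and we may assume that $F$ is irreducible over $\bQ$.

Write
\[F(\Bx) = c\,u\,q^k,\]
where $c$ carries the sign and all the prime factors up to $\xi_1$. The integer $c$ is $k$-free, so it has $O_{\xi_1}(1)$ possible values. Also $u \ll B^d/\xi_2^k$, so for a constant $C$ depending only on $F$ we have
\[1 \leq u \leq U, \qquad U = CB(\log B)^{-k(1-\delta)} < B.\]
The prime factors of $u$ thus lie in $(\xi_1,\xi_2]$, and $u$ is square-free because (b) fails.

Fix $c$ and $u$, and write $x = r + ut$ with $0 \leq r < u$ and $|t| \leq 2B/u$. (The same substitution is used for one variable in \cite[\S2]{Reu}.) Since $u \mid F(r,\By)$ and $u < B$, the number of pairs $(r,\By)$ that occur is
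\[\ll \rho_F(u)(B/u)^{n-1} = \gamma(u)B^{n-1}.\]
For such a pair, consider the integer polynomial
\[g(t) = c^{k-1}\,\frac{F(r+ut,\By)}{u}
= c^{k-1}\left(\frac{F(r,\By)}{u} + \frac{\partial F}{\partial x}(r,\By)\,t + \dots + au^{d-1}t^d\right),\]
in which the coefficients of $t^2,\dots,t^d$ are divisible by $u$. Let $p > \xi_1$, so that $p \nmid ac$. If $p \nmid u$, then $g$ has degree $d$ modulo $p$. If $p \mid u$, then $r$ is a simple root of $F(\,\cdot\,,\By)$ modulo $p$, so $g$ has degree $1$ modulo $p$. At each point that we are counting, $g(t)$ is a $k$-th power, namely $(cq)^k$. Lemma \ref{powers} therefore leaves $O_{\xi_1}((B/u)^{1/2+\delta})$ values of $t$.

We now sum over $c$ and $u$, using Lemma \ref{mean} and partial summation:
\[N_3(B) \ll_{\xi_1} B^{n-1}\sum_{u \leq U}\gamma(u)\left(\frac{B}{u}\right)^{1/2+\delta}
\ll B^n\left(\frac{U}{B}\right)^{1/2-\delta}(\log B)^{d/2-1}.\]
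After substituting the value of $U$, the exponent of $\log B$ on the right is
\[\frac{k-1}{2} - k(1-\delta)\left(\frac12 - \delta\right) \leq -\frac12 + \frac{3k\delta}{2} = -\frac14.\]
This proves \eqref{N3}, and with it Theorem \ref{MT}. \qed

\end{document}
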